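\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gtl}{Gtl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Deformed Mirror Symmetry for Punctured Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
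Bocklandt and van de Kreeke have matched the deformed gentle algebra $\Gtl_q Q$ of a dimer with a category of matrix factorizations $\mf(\Jac_q\check Q,\ell_q)$. In this paper, we give a short proof of their theorem.

The two difficulties are the convergence of the series defining the mirror and the flatness of $\Jac_q\check Q$. We obtain convergence from a weight estimate which comes down to Euler's formula for a disk. The same estimate determines the undeformed mirror functor on cohomology. We obtain flatness by lifting syzygies, with lifts supplied by the $A_\infty$-relations.

Neither argument needs $\check Q$ to be of bounded type, so this hypothesis disappears from the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Noncommutative mirror symmetry compares curves on a punctured surface with modules over a quiver algebra. If the dual $\check Q$ of a dimer $Q$ is zigzag consistent, then by \cite{B16} there is a quasi-isomorphism
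\[
\textbf{Gentle algebra }\ \Gtl Q\quad\xrightarrow{\ \sim\ }\quad\textbf{Matrix factorizations }\ \mf(\Jac\check Q,\ell).
\]
Filling in the punctures deforms the left-hand side. The main theorem of Bocklandt and van de Kreeke \cite[\S8.7]{BK} says that the construction of Cho, Hong and Lau \cite{CHL} produces the matching deformation of the right-hand side:
\[
F_q:\ \Gtl_q Q\quad\xrightarrow{\ \sim\ }\quad\mf(\Jac_q\check Q,\ell_q).
\]
We prove this again, for the same algebra, potential and functor, and without their assumption that $\check Q$ is of bounded type. The precise statement is Theorem~\ref{th:main}. Below we compare the two proofs.

\paragraph*{Mirror functors}
The relations of $\Jac_q\check Q$, the potential $\ell_q$ and the functor $F_q$ are infinite sums of products in a minimal model. In \cite{BK} these products are controlled through van de Kreeke's classification of Kadeishvili trees \cite{K2}, and convergence takes a further analysis of trees. That the undeformed functor is a quasi-isomorphism is deduced in \cite[\S8.1]{BK}, following \cite{CHL}, from a disk count which is assumed there without proof.

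We replace all three steps by one inequality and a calculation with $2\times2$ matrices. We assign weights to morphisms and deformation parameters such that every additional input from the Maurer-Cartan element lowers the weight of the output by a fixed amount. The sums then converge, and those needed to identify the undeformed functor have a single term. Fractional gradings are a familiar way to restrict $A_\infty$-products, see for instance \cite{Sei}. An inequality is enough here, and it is available for every dimer.

\paragraph*{Flatness of deformed relations}
The flatness proof in \cite[\S6]{BK} extends work of Berger, Ginzburg and Taillefer \cite{BG,BT}. It uses a one-sided resolution and removes one arrow at a time. For inhomogeneous relations this need not terminate, which leads to completed path algebras, length estimates and the boundedness hypothesis.

We use the bimodule resolution instead. It describes all syzygies among the relations at once, and we lift them directly. That flatness follows from lifting syzygies is classical \cite{Art}. Etingof and Ginzburg use this principle in dg form for graded Calabi-Yau potentials \cite[\S7]{EG}, and our two kinds of syzygies already appear in \cite[\S6]{BK}. Our observation is that no grading or substitute for one is needed.

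\paragraph*{Assembling the proof}
We take the deformation $\Gtl_q Q$ from \cite{BK1}. Beyond that, the proof imports three facts about the undeformed Jacobi algebra, all of which are also used in \cite{BK}: cancellation \cite{B12}, the bimodule resolution \cite{Dav}, and a basis for the cohomology of $\mf(\Jac\check Q,\ell)$ \cite{B16}. The formula for the functor and the argument for centrality are due to \cite{CHL}, with the signs of \cite{BK}. The twisted complexes and their cocycles are due to \cite{K2}. The disk count of \cite{K2} appears only in Remark~\ref{rem:cyclic}, to confirm that our relations are the derivatives of the superpotential in \cite{BK}.

\paragraph*{Structure of the paper}
Sections~\ref{sec:ainfty} and \ref{sec:ms} fix conventions and state the imported results. In Section~\ref{sec:zigzag} we prove the weight estimate, and in Section~\ref{sec:flat} the flatness criterion. In Section~\ref{sec:chl} we construct the mirror and the functor. Section~\ref{sec:main} contains the main result. In Appendix~\ref{sec:ex} we compare the estimate with two known examples.

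\section{Preliminaries on $A_\infty$-categories}\label{sec:ainfty}

In this section, we fix our signs, which are those of \cite{BK}, and recall the tree formula for minimal models.

\subsection{Deformations}

Let $B$ be a power series ring over $\mathbb C$ in finitely many variables $q$, with maximal ideal $\m$. For a vector space $V$ we write $V_B=V[[q]]$. The \textbf{leading term} of an element or map is its reduction modulo $\m$. A $B$-linear map $V_B\to V'_B$ with bijective leading term is bijective, since it can be inverted by a geometric series.

All $A_\infty$-categories are $\mathbb Z/2$-graded and strictly unital, and $\|y\|=|y|-1$. A \textbf{deformation} $\mathcal C_q$ of $\mathcal C$ has the same objects, hom spaces $\Hom(X,Y)_B$, and $B$-multilinear products $\mu_q^k$ of degree $2-k$ for $k\ge0$. Their leading terms are the products $\mu^k$ of $\mathcal C$, where $\mu^0=0$. With $s_j=\|y_1\|+\dots+\|y_j\|$, they satisfy
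\begin{gather*}
\sum_{0\le j\le i\le k}(-1)^{s_j}\mu_q(y_k,\dots,\mu_q(y_i,\dots,y_{j+1}),y_j,\dots,y_1)=0,\\
\mu_q^2(y,\id)=y,\qquad \mu^2_q(\id,y)=(-1)^{|y|}y,\qquad \mu_q^{k}(\dots,\id,\dots)=0\quad(k\ne2).
\end{gather*}
A \textbf{functor} of deformations has $B$-multilinear components $F_q^k$ of degree $1-k$ for $k\geq 1$, such that for all $k\ge0$
\begin{equation}\label{eq:functor}
\sum_{0\le j\le i\le k}(-1)^{s_j}F_q(y_k,\dots,\mu_q(y_i,\dots,y_{j+1}),\dots,y_1)=\sum\mu_q\big(F_q(y_k,\dots),\dots,F_q(\dots,y_1)\big).
\end{equation}
For $k=0$ this means $F_q^1(\mu_q^0)=\mu_q^0$. The functor is a \textbf{quasi-isomorphism} if its leading term is bijective on objects and on the cohomology of the hom spaces.

\subsection{Minimal models}

Write $d=\mu^1$. A \textbf{splitting} of $\mathcal C$ is a graded decomposition $H\oplus dR\oplus R$ of each hom space, such that $\ker d=H\oplus dR$ and the identities lie in $H$. Let $\pi$ be the projection onto $H$. Let $\eta$ vanish on $H\oplus R$ and be inverse to $d$ on $dR$, so that $1-\pi=d\eta+\eta d$.

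Given a deformation, put $\nu^1=\mu_q^1-d$ and $\nu^k=\mu_q^k$ for $k\neq1$. Define $\mu_{\mathcal H}^k$ on $H_B$ as the sum over planar rooted trees with $k$ inputs, in which
\begin{equation}\label{eq:trees}
\text{a vertex of arity $n\ge0$ carries }\nu^n,\qquad\text{an internal edge carries }-\eta,\qquad\text{the output carries }\pi.
\end{equation}
The sum converges because $\nu^0$ and $\nu^1$ vanish modulo $\m$. The following is the standard transfer theorem, see \cite[\S5.4]{FOOO}. We include the argument in our signs.

\begin{lemma}\label{lem:transfer}
The products $\mu_{\mathcal H}$ define a deformation $\mathcal H_q$ of the minimal model $\mathcal H$ of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $H$ plus the same tree sum with $-\eta$ at the output. Use hats for the extensions of $\mu_q,\mu_{\mathcal H}$ to coderivations and of $\iota$ to a map of completed tensor coalgebras. Then $\iota=\mathrm{incl}-\eta\nu\hat\iota$ and $\mu_{\mathcal H}=\pi\nu\hat\iota$. The $A_\infty$-relations give $d\nu=-\nu\hat\mu_q$, hence
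\[
\mu_q\hat\iota=(1-d\eta)\nu\hat\iota=\mu_{\mathcal H}-\eta\nu\hat\mu_q\hat\iota,\qquad
\iota\hat\mu_{\mathcal H}=\mu_{\mathcal H}-\eta\nu\hat\iota\hat\mu_{\mathcal H}.
\]
So the difference $E=\mu_q\hat\iota-\iota\hat\mu_{\mathcal H}$ satisfies $E=-\eta\sum\pm\nu(\iota,\dots,E,\dots,\iota)$. In arity $k$, the right-hand side involves $E^j$ for $j<k$, and $E^k$ only together with $\nu^1$ or $\iota^0$, which vanish modulo $\m$. Induction on $k$ and on the $\m$-adic order gives $E=0$. Therefore $\iota\hat\mu_{\mathcal H}^2=\mu_q\hat\mu_q\hat\iota=0$, and applying $\pi$ gives $\mu_{\mathcal H}\hat\mu_{\mathcal H}=0$.

The same induction shows that $\iota^1(\id)=\id$ and $\iota^k(\dots,\id,\dots)=0$ for $k\ge2$. Indeed, on such inputs the only terms of $\nu\hat\iota$ are $\mu_q^2(\iota^{k-1}(\dots),\id)$ and $\mu_q^2(\id,\iota^{k-1}(\dots))$. For $k=1$ they cancel. For $k\ge2$ they lie in $(H\oplus R)_B$ and are killed by $\eta$. They are also killed by $\pi$ unless $k=2$, when $\pi$ returns the other input with the required sign. Thus $\mu_{\mathcal H}$ is strictly unital. Modulo $\m$, formula \eqref{eq:trees} is the usual one for $\mathcal H$.
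\end{proof}

\begin{remark}\label{rem:kadeishvili}
If $\eta(\mu_q^0)=0$, then $\iota^0=0$. Summing over the vertices of arity one then replaces the inclusion, $\eta$ and $\pi$ by $(1+\eta\nu^1)^{-1}|_H$, $(1+\eta\nu^1)^{-1}\eta$ and $\pi(1+\nu^1\eta)^{-1}$. The result is the deformed Kadeishvili formula of \cite[\S6]{K1}.
\end{remark}

\section{Preliminaries on mirror symmetry}\label{sec:ms}

In this section, we describe the two sides of the correspondence and state the results we import.

\subsection{Gentle algebras}

A \textbf{dimer} $Q$ is a quiver embedded in a closed oriented surface, cutting it into polygons bounded by oriented cycles of length at least three. Its vertices $p\in Q_0$ are the punctures and its arrows $a\in Q_1$ are the arcs. We always assume the condition under which $\Gtl_qQ$ is introduced in \cite[\S4.1]{BK}: in the closed surface, no arc is a contractible loop and no two arcs are homotopic. It holds for geometrically consistent dimers. It also holds for the sphere dimers $Q_M$ with $M\ge3$, which consist of two $M$-gons.

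Each arc $a$ borders one clockwise and one counterclockwise polygon. Let $\sigma_+a$ and $\sigma_-a$ be the arcs which follow $a$ in these two polygons, both in clockwise order. The corresponding corners are the \textbf{indecomposable angles}
\[
u_a:a\to\sigma_+a,\qquad v_a:a\to\sigma_-a.
\]
Put $u=\sum u_a$ and $v=\sum v_a$. Let $\Lambda$ be the path algebra with idempotents $1_a$ and arrows $u_a,v_a$, modulo $u^2=v^2=0$. Paths compose from right to left. The nonzero paths are the \textbf{angles}, and the parity of an angle is that of its length. The span $\Lambda_n$ of the angles of length $n$ has dimension $|Q_1|$ for $n=0$ and $2|Q_1|$ for $n\ge1$. A full turn around a puncture $p$ has length equal to the valence $\val(p)$.

An \textbf{immersed disk} $\Delta$ is an oriented immersion of a $k$-gon into the closed surface which maps each side to an arc. It is tiled by polygons of $Q$ and has nonempty interior angles $\alpha_1,\dots,\alpha_k$. From now on $B=\mathbb C[[q_p:p\in Q_0]]$, and $q^\Delta$ denotes the product of the $q_p$ over the interior vertices of $\Delta$.

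The \textbf{deformed gentle algebra} $\Gtl_qQ$ of \cite{BK1} is a deformation whose objects are the arcs and whose total hom space is $\Lambda_B$. Its leading term is $\Gtl Q$. We only need the shape of its products, which are sums of the following contributions.
\begin{itemize}
\item Each full turn around $p$, multiplied by $q_p$, contributes to $\mu_q^0$.
\item Concatenation contributes $(-1)^{|\beta|}\alpha\beta$ to $\mu_q^2(\alpha,\beta)$.
\item An immersed disk contributes $q^\Delta\id$ to $\mu_q^k(\alpha_k,\dots,\alpha_1)$. For nonempty angles $\beta,\gamma$ with $\beta\alpha_k\neq0$ and $\alpha_1\gamma\ne0$, it contributes $q^\Delta\beta$ to $\mu^k_q(\beta\alpha_k,\dots,\alpha_1)$ and $(-1)^{|\gamma|}q^\Delta\gamma$ to $\mu^k_q(\alpha_k,\dots,\alpha_1\gamma)$.
\end{itemize}

\subsection{Jacobi algebras of dimers}

The \textbf{dual dimer} $\check Q$ has one arrow $x_a$ for each arc $a$. We write $h(a)$ and $t(a)$ for the head and tail of $x_a$. The vertices of $\check Q$ arise from the identifications $h(a)=t(\sigma_+a)=t(\sigma_-a)$, and its polygons are the orbits of $\sigma_+$ and $\sigma_-$. It is \textbf{zigzag consistent} if, in its universal cover, the two rays which start at an arrow and apply $\sigma_+$ and $\sigma_-$ alternately never share a second arrow.

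Let $T=\mathbb C\check Q$, with vertex idempotents $e_i$. If the $\sigma_\pm$-orbit of $a$ has $k$ elements, put
\[
r_a^\pm=x_{\sigma_\pm^{k-1}a}\cdots x_{\sigma_\pm a},\qquad r_a=r_a^+-r_a^-\in e_{t(a)}Te_{h(a)}.
\]
The \textbf{Jacobi algebra} is $A=\Jac\check Q=T/I$, where $I$ is generated by the $r_a$. The classes of paths form a basis of $A$. The \textbf{potential} is the central element $\ell\in A$ with $\ell e_{h(a)}=x_ar_a^\pm$ and $\ell e_{t(a)}=r_a^\pm x_a$.

Let $N=\bigoplus_a Te_{t(a)}\otimes e_{h(a)}T$ be the projective bimodule with one generator $\rho_a$ for each relation, and put
\[
\omega_i=\sum_{h(a)=i}x_a\rho_a-\sum_{t(a)=i}\rho_ax_a\in N.
\]
Let $\nabla:T\to\bigoplus_aAe_{h(a)}\otimes e_{t(a)}A$ be the derivation which kills the $e_i$ and sends $x_a$ to the generator of the $a$-th summand.

\begin{theorem}\label{th:consistent}
Let $\check Q$ be zigzag consistent.
\begin{enumerate}
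\item[(a)] Left multiplication by $x_a$ is injective on $e_{t(a)}A$.
\item[(b)] The kernel of the $A$-bimodule map $\rho_a\mapsto\nabla r_a$ on $N/(IN+NI)$ is generated by the $\omega_i$.
\end{enumerate}
\end{theorem}

Part (a) is the cancellation property \cite[\S6]{B12}. Part (b) is exactness of the Calabi-Yau bimodule complex at the relations. It is due to Davison \cite[Theorem 4.1 and proof of Theorem 4.3]{Dav}, and the complex is written in this form in \cite[\S5]{B12}.

\subsection{Matrix factorizations}

A \textbf{deformation} of the algebra $A$ is a $B$-algebra $J\cong A_B$ whose product has the product of $A$ as leading term. Let $\ell_q\in J$ be central with leading term $\ell$. A \textbf{deformed matrix factorization} is a finitely generated $\mathbb Z/2$-graded projective left $J$-module with an odd endomorphism $D$ such that $D^2\equiv\ell_q$ modulo $\m$. Put $\tilde D(m)=(-1)^{|m|}D(m)$. Module maps between such objects have the products
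\begin{equation}\label{eq:mf}
\mu_q^0=\ell_q-D^2,\qquad\mu_q^1(f)=\tilde Df-(-1)^{|f|}f\tilde D,\qquad\mu_q^2(f,g)=(-1)^{\|f\||g|}fg.
\end{equation}
The $A_\infty$-relations hold because $\mu_q^1$ is a graded derivation with square $[\tilde D^2,-]=[\mu_q^0,-]$. For $B=\mathbb C$ we recover ordinary matrix factorizations.

The category $\mf(A,\ell)$ has one object $M_a$ for each arc. It has an even generator $m_a$ and an odd generator $n_a$:
\[
M_a=Ae_{h(a)}m_a\oplus Ae_{t(a)}n_a,\qquad Dm_a=x_an_a,\qquad Dn_a=r_a^\pm m_a.
\]
For an indecomposable angle $\alpha:a\to a'=\sigma_\pm a$, write $r_{a'}^\pm=x_ac_\alpha$. We get a closed odd morphism
\[
\zeta_\alpha:M_a\to M_{a'},\qquad m_a\mapsto n_{a'},\quad n_a\mapsto c_\alpha m_{a'}.
\]
For an angle $\alpha=\alpha_k\cdots\alpha_1$ of length $k\ge0$, put $\zeta_\alpha=\zeta_{\alpha_k}\cdots\zeta_{\alpha_1}$. Its two entries $c_{\alpha_1}c_{\alpha_3}\cdots$ and $c_{\alpha_2}c_{\alpha_4}\cdots$ are the two opposite paths along the zigzag segment of $\check Q$ determined by $\alpha$.

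\begin{theorem}[{\cite[Lemma 8.3]{B16}}]\label{th:basis}
If $\check Q$ is zigzag consistent, then the classes of the $\zeta_\alpha$, for all angles $\alpha:a\to a'$, form a basis of the cohomology of $\Hom(M_a,M_{a'})$.
\end{theorem}

\section{The category of zigzag paths}\label{sec:zigzag}

In this section, we set up the minimal model from which the mirror is read off. We prove the weight estimate and use it to compute the few undeformed products we need.

\subsection{Twisted complexes and splitting}

We treat all zigzag paths of $Q$ at once. Let $\mathbb L$ be the sum of two copies of every arc. Its endomorphisms are $2\times2$ matrices over $\Lambda$, with matrix units $E_{ij}$. Morphisms from $\mathbb L$ to an arc $a$ are rows $(f_1,f_2)$ with entries in $1_a\Lambda$.

For an indecomposable angle $\alpha$ at $p$, let $\alpha'$ be $q_p$ times the angle which completes $\alpha$ to a full turn. Put $u'=\sum u_a'$ and $v'=\sum v_a'$, and equip $\mathbb L$ with the twisted differential
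\[
\delta_q=\delta+(u'-v')E_{12},\qquad \delta=(u-v)E_{21}.
\]
For $i\in\check Q_0$, the idempotents $\id_i=\sum_{h(a)=i}1_aE_{11}+\sum_{t(a)=i}1_aE_{22}$ commute with $\delta_q$. They split $\mathbb L$ into summands $L_i$, the \textbf{zigzag paths}.

Let $\mathcal C_q$ have the $L_i$ and the arcs as objects, where we discard the morphisms from arcs to zigzag paths. Its products are those of $\Gtl_qQ$, extended to matrices, with $\delta_q$ inserted in all possible ways. These sums converge because $E_{21}^2=0$. The differential of the leading term $\mathcal C$ is $d=d_0+d_1$, where
\[
d_0f=(-1)^{|f|}\delta f-f\delta,\qquad d_1f=\mu^3(\delta,f,\delta),
\]
and $\delta$ is read as zero on arcs.

We say that the matrix position $(i,j)$ has \textbf{level} $i-j$. Rows and morphisms between arcs count as $1\times2$ and $1\times1$ matrices. A morphism is \textbf{homogeneous} if it has a single length and a single level. The map $d_0$ squares to zero and raises both length and level by one. The map $d_1$ sends level $-1$ to level $1$ and vanishes on the other levels.

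\begin{lemma}\label{lem:cohomology}
The following homogeneous cocycles form a basis for the $d_0$-cohomology of $\Hom(\mathbb L,\mathbb L)$:
\[
X_a=1_auE_{11}+v1_aE_{22}:L_{t(a)}\to L_{h(a)},\qquad Y_a=1_aE_{21}:L_{h(a)}\to L_{t(a)},\qquad\id_i,\qquad\id_i^*.
\]
Here $\id_i^*$ is any one of the cohomologous elements $u_aE_{21}$, $v_aE_{21}$ with $h(a)=i$. A basis for the cohomology of $\Hom(\mathbb L,a)$ is given by $m_a=(1_a,0):L_{h(a)}\to a$ and $n_a:L_{t(a)}\to a$, where $n_a$ is either of the cohomologous elements $(1_au,0)$, $(1_av,0)$.
\end{lemma}

\begin{proof}
A nonempty angle has exactly one prolongation on each side. Hence right multiplication by $u-v$ is bijective from $\Lambda_n$ to $\Lambda_{n+1}$ for $n\ge1$. It is injective for $n=0$. Since $d_0(f_1,f_2)=(-f_2(u-v),0)$, this settles $\Hom(\mathbb L,a)$.

The complex $\Hom(\mathbb L,\mathbb L)$ is the sum over $n\ge-1$ of
\[
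\Lambda_{n-1}E_{12}\longrightarrow\Lambda_nE_{11}\oplus\Lambda_nE_{22}\longrightarrow\Lambda_{n+1}E_{21}.
\]
The first map is injective, and the second is surjective for $n\ge1$. By counting dimensions, the complex is exact for $n\ge2$ and has middle cohomology of dimension $|Q_1|$ for $n=1$. We have $d_0X_a=(v1_au-v1_au)E_{21}=0$. The $X_a$ are independent in cohomology, because the upper left entry of a nonzero coboundary of length one contains an angle $v_c$.

For $n=0$, the differential sends $1_aE_{11}$ to $(u-v)1_aE_{21}$ and $1_aE_{22}$ to $-1_a(u-v)E_{21}$. This is the cellular chain complex of a union of circles, one for each $L_i$, whose nodes are the indecomposable angles. It yields the $\id_i$ and $\id_i^*$. The case $n=-1$ yields the $Y_a$.
\end{proof}

Let $H$ be spanned by these cocycles and by all morphisms between arcs. In each hom space, choose any complement $R$ of $\ker d_0$ which is spanned by homogeneous elements. This is a splitting for $d_0$. Its projection $\pi_0$ preserves length and level, and its homotopy $\eta_0$ lowers both by one.

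The map $d_1\eta_0$ squares to zero for reasons of level. So $1+d_1\eta_0$ is invertible. It fixes $H\oplus R$ and sends $d_0r$ to $dr$ for $r\in R$. Since also $dH=0$, the decomposition $H\oplus dR\oplus R$ is a splitting of $\mathcal C$, with
\begin{equation}\label{eq:homotopy}
\pi=\pi_0(1-d_1\eta_0),\qquad\eta=\eta_0(1-d_1\eta_0).
\end{equation}
Let $\mathcal H_q$ be the resulting minimal model of $\mathcal C_q$. Since $\eta$ vanishes between arcs, $\mathcal H_q$ contains $\Gtl_qQ$ as a full subcategory.

\begin{remark}\label{rem:compare}
This covers the model used in \cite[\S5]{BK}. The $L_i$ are the deformed zigzag paths with the spin structure chosen there. For the dimers considered there, their curvature is a multiple of the identity \cite{K2}, so Remark~\ref{rem:kadeishvili} applies. The splitting of \cite{K2}, see in particular its \S6.3, has the above $H$ and a complement of $\ker d$ spanned by single angles. This is an admissible $R$. Indeed $\ker d=\ker d_0$, since a cocycle for either differential has no component of level $-1$.
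\end{remark}

\subsection{Weights}

Let $K$ be the largest number of sides of a polygon of $Q$. Put $\eps=2/K$ and $\theta=1-\eps$.

\begin{definition}
A homogeneous morphism has \textbf{weight} $\theta\cdot\text{length}+\eps\cdot\text{level}$. The parameter $q_p$ has weight $2-\theta\val(p)$, and weights add under multiplication by monomials in $q$. A multilinear map has \textbf{weight at most $c$} if, on homogeneous inputs, the weight of every term of the output exceeds the total weight of the inputs by at most $c$.
\end{definition}

The basis elements have the following parities and weights:
\[
\begin{array}{c|cccccc}
&\id_i&X_a&Y_a&\id_i^*&m_a&n_a\\\hline
\text{parity}&\text{even}&\text{odd}&\text{even}&\text{odd}&\text{even}&\text{odd}\\
\text{weight}&0&1-\eps&\eps&1&0&1-\eps
\end{array}
\]

\begin{proposition}\label{prop:weight}
In $\Gtl_qQ$, in $\mathcal C_q$ and in $\mathcal H_q$, the $k$-th product has weight at most $2-k$.
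\end{proposition}

\begin{proof}
In $\Gtl_qQ$, the curvature has weight $2$ and concatenation preserves weight. Consider an immersed disk $\Delta$ with $k$ corners and $n$ interior vertices, tiled by polygons $P$ with $|P|$ sides. Euler's formula gives $\sum_P(|P|-2)=k-2+2n$. Every corner of a tile belongs either to an interior angle of $\Delta$ or to the full turn at an interior vertex. So the contribution of $\Delta$ changes the weight by
\[
\wt(q^\Delta)-\sum_j\wt(\alpha_j)=2n-\theta\sum_P|P|\le2n-\sum_P(|P|-2)=2-k,
\]
where we have used $\eps|P|\le2$.

Levels add under matrix multiplication. Every term of $\delta_q$ has weight one, namely $\theta+\eps$ or $2-\theta\val(p)+\theta(\val(p)-1)-\eps$. Inserting $\delta_q$ therefore preserves the bound, which proves it for $\mathcal C_q$.

In particular $d_1$ has weight at most $1$. Since $\eta_0$ has weight $-1$, formula \eqref{eq:homotopy} shows that $\pi$ has weight at most $0$ and $\eta$ has weight at most $-1$. A tree with $k$ inputs and $n$ vertices has $n-1$ internal edges, and its arities add up to $k+n-1$. Its weight is thus at most $2n-(k+n-1)-(n-1)=2-k$.
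\end{proof}

\begin{corollary}\label{cor:growth}
Take a product in $\mathcal H_q$ of homogeneous morphisms $y_1,\dots,y_k$ and $l$ further inputs of the form $X_a$, in any order. Then every term of the output has weight at most
\begin{equation}\label{eq:estimate}
2-k+\wt(y_1)+\dots+\wt(y_k)-\eps l.
\end{equation}
For fixed $y_1,\dots,y_k$ and $n$, all such products vanish modulo $\m^n$ once $l$ is large enough.
\end{corollary}

\begin{proof}
The bound is Proposition~\ref{prop:weight} with $\wt(X_a)=1-\eps$. For $l\ge1$ the output starts at a zigzag path. Modulo $\m^n$ it lies in a finite-dimensional space, in which the weights are bounded below.
\end{proof}

\subsection{Leading terms}

From now on $\mu_q$ denotes the products of $\mathcal H_q$ and $\mu$ their leading terms. We allow a morphism $L_i\to L_j$ to carry a coefficient in $e_jTe_i$. In a product, the coefficients are multiplied in the order in which they appear, without signs, and the curvature of $L_i$ has coefficient $e_i$. The $A_\infty$-relations remain valid. We may also let one of the coefficients lie in the bimodule $N$. Put
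\[
b=\sum_ax_aX_a,
\]
and write $b^l$ for $l$ consecutive inputs equal to $b$. By Corollary~\ref{cor:growth}, every sum over the number of inputs $b$ converges $\m$-adically, with coefficients in $T_B$ or $N_B$.

\begin{lemma}\label{lem:leading}
The following hold in the undeformed minimal model $\mathcal H$.
\begin{enumerate}
\item[(a)] $\sum_l\mu(b^l)=\sum_i\ell_i\,\id_i+\sum_ar_aY_a$, where $\sum_i\ell_i\in T$ represents $\ell\in A$.
\item[(b)] The coefficient of $\id_i^*$ in $\sum_{a,j,l}\mu(b^j,\rho_aY_a,b^l)$ is $\omega_i$.
\item[(c)] $\sum_l\mu(m_a,b^l)=-x_an_a$.
\item[(d)] $\sum_l\mu(\alpha,m_a,b^l)=n_{a'}$ for every indecomposable angle $\alpha:a\to a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we first compute the corresponding sum in $\mathcal C$. It equals $\sum_k\mu^k_{\Gtl}(\delta+b,\dots,\delta+b)$, where
\[
\delta+b=\sum_au_a\,(x_{\sigma_+a}E_{11}+E_{21})+\sum_av_a\,(x_aE_{22}-E_{21}).
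\]
Multiplying out gives $(\delta+b)^2=0$, so the term $k=2$ vanishes. All inputs have length one, and an immersed disk whose interior angles are indecomposable is a single polygon. Going once around each of the two polygons at $a$, we obtain
\begin{equation}\label{eq:chain}
\sum_k\mu^k_{\Gtl}(\delta+b,\dots,\delta+b)=\sum_a1_a\begin{pmatrix}x_ar_a^+&0\\r_a^+-r_a^-&r_a^-x_a\end{pmatrix}.
\end{equation}
Comparing coefficients of paths, we see that every product of elements $X_a$ in $\mathcal C$ has length zero. It is therefore killed by $\eta$. So only trees with one vertex contribute to $\mu(b^l)$, and the sum in (a) is $\pi$ applied to \eqref{eq:chain}. The lower left entry gives $\sum r_aY_a$. The diagonal is mapped to a combination of the $\id_i$, and over $A$ it already equals $\sum_i\ell e_i\,\id_i$. This proves (a).

In (b), (c) and (d), the bound \eqref{eq:estimate} equals
\[
1+\eps-\eps(j+l),\qquad1-\eps l,\qquad1-\eps-\eps l.
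\]
In (b) we are looking at an output of weight $1$. In (c) and (d) the output is odd, hence a multiple of $n_a$ or $n_{a'}$, which have weight $1-\eps$. So at most one $b$ occurs in (b) and (c), and none in (d). Since $\mu^1=0$, only binary products remain. In each of them one input has an identity as its only entry, so inserting $\delta$ gives zero. The remaining products are
\begin{align*}
\mu^2(X_a,Y_a)&=\pi(v1_aE_{21})=\id^*_{h(a)},&\mu^2(m_a,X_a)&=-\pi(1_au,0)=-n_a,\\
\mu^2(Y_a,X_a)&=-\pi(1_auE_{21})=-\id^*_{t(a)},&\mu^2(\alpha,m_a)&=\pi(\alpha,0)=n_{a'},
\end{align*}
while those with $X_c$ in place of $X_a$ vanish for $c\ne a$. This proves (b), (c) and (d).
\end{proof}

\section{Flatness of deformed relations}\label{sec:flat}

In this section, we show that deformed relations define a deformation of $A$ as soon as the elements $\omega_i$ lift. From here on $\check Q$ is zigzag consistent.

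Let $\ev:N\to T$ be the bimodule map $\rho_a\mapsto r_a$. Its image is $I$. We denote its kernel, the bimodule of \textbf{syzygies}, by $Z$. It contains $\omega_i$, because every polygon boundary starting at $i$ occurs once as $x_ar_a^\pm$ and once as $r_c^\pm x_c$. It also contains the \textbf{trivial syzygies} $\ev(z)z'-z\ev(z')$ for $z,z'\in N$.

\begin{lemma}\label{lem:syzygies}
The space $Z$ is spanned by the subspaces $T\omega_iT$ and the trivial syzygies.
\end{lemma}

\begin{proof}
Let $z\in Z$. Since $r_a$ vanishes in $A$, we have $\nabla(yr_ay')=y\,\nabla r_a\,y'$ for $y,y'\in T$. So the map of Theorem~\ref{th:consistent}(b) sends the class of $z$ to $\nabla\ev(z)=0$. After subtracting elements of the $T\omega_iT$, we may assume $z\in IN+NI$. After adding trivial syzygies, we may assume $z\in IN$.

The path algebra $T$ is hereditary, so $N/Z\cong I$ is a projective left module. Hence $Z$ is a direct summand of the left module $N$, and $Z\cap IN=IZ$. Finally, $IZ$ is spanned by the elements $\ev(z')z''$ with $z''\in Z$, and these are trivial syzygies.
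\end{proof}

Now let $r_{q,a}\in(e_{t(a)}Te_{h(a)})_B$ be any elements with leading terms $r_a$. Let $I_q\subset T_B$ be the $\m$-adic closure of the ideal they generate. Let $\ev_q:N_B\to T_B$ be the continuous $T_B$-bimodule map $\rho_a\mapsto r_{q,a}$.

\begin{proposition}\label{prop:flat}
Suppose that every $\omega_i$ is the leading term of an element $\omega_{q,i}\in\ker\ev_q$. Then $J=T_B/I_q$ is a deformation of $A$, through an isomorphism which identifies $e_iJe_j$ with $(e_iAe_j)_B$ and fixes the $e_i$.
\end{proposition}

\begin{proof}
The kernel of $\ev_q$ contains $T\omega_{q,i}T$ and the elements $\ev_q(z)z'-z\ev_q(z')$. By Lemma~\ref{lem:syzygies}, every syzygy is therefore the leading term of an element of $\ker\ev_q$. Choose such lifts on a basis of $Z$ and extend them to a $B$-linear map $\lambda:Z_B\to\ker\ev_q$.

Choose complements $N=Z\oplus N'$ and $T=I\oplus S$, where $S$ is spanned by one path from each class. The maps
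\[
(\lambda,\mathrm{incl}):Z_B\oplus N'_B\to N_B,\qquad(\ev_q,\mathrm{incl}):N'_B\oplus S_B\to T_B
\]
have bijective leading terms, so they are bijective. The first shows that $\ev_q(N_B)=\ev_q(N'_B)$. The second shows that this submodule is a direct summand of $T_B$ with complement $S_B$. In particular it is closed. It is also an ideal which contains the $r_{q,a}$ and lies in $I_q$, so it equals $I_q$.

Thus $J\cong S_B\cong A_B$. The leading terms of elements of $I_q$ form $I$, so the product of $J$ reduces to that of $A$.
\end{proof}

\section{The deformed Cho-Hong-Lau construction}\label{sec:chl}

In this section, we define the deformed Landau-Ginzburg model and the mirror functor by the formulas of \cite[\S7]{BK}. All sums converge by Corollary~\ref{cor:growth}.

\subsection{Deformed Landau-Ginzburg model}

\begin{definition}\label{def:lg}
The \textbf{deformed relations} $r_{q,a}$ and the \textbf{deformed potential} $\ell_q=\sum_i\ell_{q,i}$ are given by expanding the even morphism
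\[
\sum_{l\ge0}\mu_q(b^l)=\sum_i\ell_{q,i}\,\id_i+\sum_ar_{q,a}Y_a.
\]
The \textbf{deformed Jacobi algebra} is $J=\Jac_q\check Q=T_B/I_q$.
\end{definition}

\begin{proposition}\label{prop:lg}
The algebra $J$ is a deformation of $A$. The element $\ell_q\in J$ is central and has leading term $\ell$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:leading}(a), the leading terms of $r_{q,a}$ and $\ell_q$ are $r_a$ and $\ell$. Consider
\[
\Omega=\sum_{a,j,l}\mu_q(b^j,\rho_aY_a,b^l),
\]
a combination of the $X_a$ and $\id_i^*$ with coefficients in $N_B$. Add up the $A_\infty$-relations in which all inputs are $b$. There are no signs, since $\|b\|=0$. By Definition~\ref{def:lg} and unitality, the result is
\begin{equation}\label{eq:bianchi}
\sum_a(x_a\ell_q-\ell_qx_a)X_a+\ev_q(\Omega)=0.
\end{equation}
Let $\omega_{q,i}$ be the coefficient of $\id_i^*$ in $\Omega$. It lies in $\ker\ev_q$ by \eqref{eq:bianchi}, and its leading term is $\omega_i$ by Lemma~\ref{lem:leading}(b). So Proposition~\ref{prop:flat} applies.

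The coefficient of $X_a$ in \eqref{eq:bianchi} shows that $\ell_q$ commutes with $x_a$ in $J$. It commutes with the $e_i$ because it consists of closed paths. By continuity it is central.
\end{proof}

\begin{remark}\label{rem:cyclic}
In \cite{BK} the relations are presented as derivatives of $W_q=\sum_ar_{q,a}x_a$. Deleting $x_a$ on the right returns $r_{q,a}$ by definition. Deleting it on the left gives the same result, because $W_q$ is cyclic for the dimers considered there.

To see this, we quote the disk count of \cite{K2} for geometrically consistent dimers and the $Q_M$. The coefficient of $Y_{a_0}$ in $\mu_q(X_{a_k},\dots,X_{a_1})$ is a sum over immersed polygons with convex corners at the midpoints of $a_0,\dots,a_k$, whose sides lie on zigzag curves and run all clockwise or all counterclockwise. A polygon contributes the product of the $q_p$ it covers. Its sign is $(-1)^n$ in the first case and $(-1)^{n+k}$ in the second, where $n$ counts the angles $v_c$ along its boundary. None of this depends on which corner is the output, so $W_q$ is cyclic.
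\end{remark}

\subsection{Deformed mirror functor}

For an arc $a$, put $F_q(a)=Je_{h(a)}m_a\oplus Je_{t(a)}n_a$. For $k\ge0$ composable angles starting at $a$ and for $m\in F_q(a)$, write
\[
\varphi(\alpha_k,\dots,\alpha_1;m)=\sum_{l\ge0}\mu_q(\alpha_k,\dots,\alpha_1,m,b^l).
\]
The coefficients of $b$ are multiplied on the right, so this expression is left $J$-linear in $m$.

\begin{definition}
With $s_j=\|\alpha_1\|+\dots+\|\alpha_j\|$, the \textbf{deformed Cho-Hong-Lau functor} is given by
\[
D(m)=(-1)^{\|m\|}\varphi(\,;m),\qquad F_q(\alpha_k,\dots,\alpha_1)(m)=(-1)^{s_k\|m\|+1}\varphi(\alpha_k,\dots,\alpha_1;m)\quad(k\ge1).
\]
The category $\mf(\Jac_q\check Q,\ell_q)$ consists of the objects $(F_q(a),D)$, with the products \eqref{eq:mf}. The \textbf{classical Cho-Hong-Lau functor} $F$ is given by the same formulas with $\mu$ and $A$ in place of $\mu_q$ and $J$.
\end{definition}

\begin{proposition}\label{prop:functor}
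Each $F_q(a)$ is a deformed matrix factorization. The maps $F_q$ satisfy the functor relations \eqref{eq:functor} and preserve identities.
\end{proposition}

\begin{proof}
Add up the $A_\infty$-relations for $(\alpha_k,\dots,\alpha_1,m,b^l)$ over all $l$. Over $J$, the inner products to the right of $m$ sum to $\sum\ell_{q,i}\,\id_i$. By unitality and centrality, they contribute $\ell_qm$ if $k=0$ and nothing otherwise. Hence
\begin{multline}\label{eq:module}
\sum_{0\le j\le i\le k}(-1)^{\|m\|+s_j}\varphi(\alpha_k,\dots,\mu_q(\alpha_i,\dots,\alpha_{j+1}),\dots,\alpha_1;m)\\
+\sum_{i=0}^k\varphi\big(\alpha_k,\dots,\alpha_{i+1};\varphi(\alpha_i,\dots,\alpha_1;m)\big)=\begin{cases}-\ell_qm&k=0,\\0&k\ge1.\end{cases}
\end{multline}
Multiply by $(-1)^{s_k\|m\|}$. The first sum becomes minus the left-hand side of \eqref{eq:functor}, applied to $m$. For the second sum, note that $\tilde D=-\varphi(\,;-)$.

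If $k=0$, the second sum is $\tilde D^2m=-D^2m$. We obtain $F_q(\mu_q^0)=\ell_q-D^2$. This is the functor relation, and it shows that $D^2\equiv\ell_q$ modulo $\m$.

If $k\ge1$, put $f=F_q(\alpha_k,\dots,\alpha_1)$, which has parity $s_k+1$. The terms $i=k$ and $i=0$ become $\tilde Df(m)+(-1)^{s_k}f\tilde D(m)=\mu_q^1(f)(m)$. A term with $0<i<k$ becomes
\[
(-1)^{(s_k-s_i)(s_i+1)}F_q(\alpha_k,\dots,\alpha_{i+1})\,F_q(\alpha_i,\dots,\alpha_1)(m),
\]
which is the product $\mu_q^2$ of these two maps, applied to $m$. This proves \eqref{eq:functor}. Finally, $F_q(1_a)(m)=(-1)^{|m|}\mu_q^2(1_a,m)=m$.
\end{proof}

\section{Deformed mirror symmetry}\label{sec:main}

In this section, we identify the classical functor and conclude.

\subsection{The classical functor}

By Lemma~\ref{lem:transfer} and Proposition~\ref{prop:lg}, the formulas for $F_q$ reduce modulo $\m$ to those for $F$. In particular $F$ is a functor into matrix factorizations of $(A,\ell)$.

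\begin{lemma}\label{lem:classical}
We have $F(a)=M_a$, and $F:\Gtl Q\to\mf(A,\ell)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:leading}(c) gives $Dm_a=x_an_a$. Then $x_aDn_a=D^2m_a=\ell m_a=x_ar_a^\pm m_a$. Cancelling $x_a$ by Theorem~\ref{th:consistent}(a), we get $Dn_a=r_a^\pm m_a$. Thus $F(a)=M_a$.

Let $\alpha:a\to a'$ be an indecomposable angle. Lemma~\ref{lem:leading}(d) gives $F(\alpha)m_a=-n_{a'}$. The odd morphism $F(\alpha)$ is closed, because $\alpha$ is. Evaluating $\tilde DF(\alpha)+F(\alpha)\tilde D=0$ on $m_a$ gives
\[
x_a\,F(\alpha)n_a=\tilde Dn_{a'}=-x_ac_\alpha m_{a'}.
\]
Cancelling $x_a$ once more, we find $F(\alpha)=-\zeta_\alpha$.

On cohomology, $F$ preserves identities and preserves composition up to sign. So it sends every angle $\alpha$ to $\pm[\zeta_\alpha]$. By Theorem~\ref{th:basis}, it sends a basis to a basis.
\end{proof}

\subsection{Main result}

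\begin{theorem}\label{th:main}
Let $Q$ be a dimer as in Section~\ref{sec:ms}, for instance a geometrically consistent dimer or a sphere dimer $Q_M$ with $M\ge3$. If $\check Q$ is zigzag consistent, then:
\begin{enumerate}
\item $\Jac_q\check Q$ is a deformation of the algebra $\Jac\check Q$.
\item $\mf(\Jac_q\check Q,\ell_q)$ is a deformation of the $A_\infty$-category $\mf(\Jac\check Q,\ell)$.
\item The deformed Cho-Hong-Lau functor $F_q:\Gtl_qQ\to\mf(\Jac_q\check Q,\ell_q)$ is a quasi-isomorphism of deformations.
\item Its leading term is the classical functor $F:\Gtl Q\to\mf(\Jac\check Q,\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:lg}. The hom spaces of $\mf(\Jac_q\check Q,\ell_q)$ are sums of spaces
\[
\Hom_J(Je_i,Je_j)=e_iJe_j\cong(e_iAe_j)_B,
\]
so $\Hom(F_q(a),F_q(a'))\cong\Hom(M_a,M_{a'})_B$. Under this identification, composition reduces to composition. By Lemma~\ref{lem:classical}, the map $D$ reduces to that of $M_a$. Hence the products \eqref{eq:mf} reduce to those of $\mf(\Jac\check Q,\ell)$, which is the second statement.

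By Proposition~\ref{prop:functor}, $F_q$ is a functor of deformations. We have seen that it reduces to $F$, which is the fourth statement. The third statement now follows from Lemma~\ref{lem:classical}.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

In this section, we compare the estimate \eqref{eq:estimate} with the two examples computed in \cite[Appendix A]{BK}. It is attained in both.

\paragraph*{3-punctured sphere}
Here $\eps=2/3$ and every $q_p$ has weight $2\eps$. If a path of length $l$ occurs in $\ell_q$ at order $n$ in $q$, then $2n+l\le3$. The potential is $\ell_q=abc-q_aa-q_bb-q_cc$, and all four terms give equality.

\paragraph*{4-punctured torus}
For the dimer made of four squares, $\eps=1/2$ and every $q_p$ has weight zero. At all orders in $q$, the paths in $r_{q,a}$ therefore have length at most three and those in $\ell_q$ have length at most four. Accordingly, $W_q$ and $\ell_q$ are quartic, with infinite series in $q$ as coefficients.

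\end{document}
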